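\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oB}{\overline{B}}
\numberwithin{equation}{section}

\begin{document}
\title[An elliptic proof of the gap theorem]{\bf An elliptic proof of the optimal gap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By solving a scalar Poisson equation on a bounded domain, we give a short proof of Ni's theorem that a complete noncompact K\"ahler manifold with nonnegative bisectional curvature is flat if its scalar curvature has average $o(r^{-2})$ on the balls $B_o(r)$. The same argument gives the stronger `positive mass' statement, for every closed nonnegative $(1,1)$-form. No heat equation, differential Harnack estimate or tensor maximum principle is used. The main step is an interior estimate for harmonic $(1,1)$-forms, obtained from one integration by parts.
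\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following result of Ni \cite[Theorem 1.2]{N}. Manifolds are connected, $V_o(r)$ is the volume of the ball $B_o(r)$, and $\fint$ denotes an average.

\begin{theorem}\label{gap}
Let $M$ be a complete noncompact K\"ahler manifold of complex dimension $m$ with nonnegative bisectional curvature and scalar curvature $\cS$. If, for one point $o\in M$,
\begin{equation}\label{decay}
\fint_{B_o(r)}\cS=o(r^{-2})\qquad\text{as } r\to\infty,
\end{equation}
then $M$ is flat.
\end{theorem}

The first theorem of this kind is due to Mok, Siu and Yau \cite{MSY}, who assumed maximal volume growth and pointwise decay of order $r^{-2-\epsilon}$. Ni, Shi and Tam \cite{NST} worked with averaged hypotheses. Ni and Tam \cite{NT1} then proved Theorem \ref{gap} under an additional growth condition on $\int_{B_o(r)}\cS^2$, and that condition was removed in \cite{N}. Our purpose is to give a simpler proof. We prove the result in the strongest form stated in \cite[Section 4]{N}.

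\begin{theorem}\label{main}
Let $M$ be a complete noncompact K\"ahler manifold with nonnegative bisectional curvature. Let $\rho\ge0$ be a smooth $d$-closed real $(1,1)$-form with trace $\cS=\Lambda\rho$. If $\rho\not\equiv0$, then for every $o\in M$
\[
\liminf_{r\to\infty}\ r^2\fint_{B_o(r)}\cS>0 .
\]
\end{theorem}

The earlier proofs known to us are all parabolic. In \cite{N}, and again in \cite[Section 5]{NT2}, one constructs a closed nonnegative solution of the Hodge--Laplace heat equation starting at $\rho$ and applies a Li--Yau--Hamilton estimate to it. Ni and Niu \cite{NN}, who allow a weaker curvature condition, combine a Liouville theorem with the solution of the Poincar\'e--Lelong equation obtained in \cite{NT2} from the same flow. The shortest route we know is the relative monotonicity of \cite[Theorem 4.1]{N}, which yields Theorem \ref{main} when the inner radius is held fixed. It depends on the two-sided Gaussian bounds for the heat kernel and on the matrix Li--Yau--Hamilton estimate of Cao and Ni \cite{CN}. The latter in turn needs a tensor maximum principle on a noncompact manifold, together with the growth estimates that justify it.

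We return instead to the elliptic idea of \cite{MSY} and \cite{NST}, but use it only on a bounded domain. Put $k(r)=\fint_{B_o(r)}\cS$, and solve $\Delta v=-\cS$ with zero boundary values on a domain between $B_o(2R)$ and $B_o(3R)$. There are three steps.
\begin{enumerate}
\item The function $v$ is nonnegative, and its average is at most $CR^2k(3R)$.
\item The harmonic form $\eta=\rho+\ddb v$ satisfies $|\eta|\le Ck(3R)$ on $B_o(R)$.
\item Since $\ddb v\le\eta$, a three circle argument shows that the minimum of $v$ on $B_o(s)$ exceeds its minimum on $B_o(2s)$ by at most $CR^2k(3R)$. If $\rho\not\equiv0$ on $B_o(s)$, this excess has a positive lower bound independent of $R$.
\end{enumerate}

Step (1) is standard, and step (3) adapts G.~Liu's proof of his three circle theorem \cite{L}. In step (2), the use of the Bochner formula and a mean value inequality for $|\eta|^2$ comes from \cite{MSY} and \cite{NST}. The obstacle is that the direct estimate of $\int|\eta|^2$ involves $\int\cS^2$, about which \eqref{decay} says nothing. The point that appears to be new is Proposition \ref{key}. There $|\eta|^2$ is written as a wedge product, in which $\rho$ has a favorable sign and can be discarded. What remains is controlled by $\int v$ alone.

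Apart from textbook material, we quote two facts. Both hold on any complete Riemannian manifold of dimension $2m$ with nonnegative Ricci curvature. The first is the Bishop--Gromov inequality
\begin{equation}\label{BG}
V_x(t)\le (t/s)^{2m}\,V_x(s),\qquad 0<s\le t .
\end{equation}
The second is the mean value inequality of Li and Schoen \cite{LS}: if $f\ge0$ is smooth and subharmonic near $\oB_x(t)$, then
\begin{equation}\label{MV}
f(x)\le C\fint_{B_x(t)}f .
\end{equation}
Here and below, $C$ denotes a positive constant depending only on $m$.

\section{An interior estimate}

From now on $M$ is as in Theorem \ref{main}. We write $r_p$ for the distance from $p$ and put
\[
\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j,\qquad \Delta f=g^{i\bar j}f_{i\bar j},\qquad |\partial f|^2=g^{i\bar j}f_if_{\bar j}.
\]
Lengths are normalized so that $g_{i\bar j}=\delta_{ij}$ is the usual metric of $\mathbb C^m$. Thus $|\partial f|^2=\frac14|\nabla f|^2$. Functions are integrated against $\omega^m$, a constant multiple of the Riemannian measure. If a real $(1,1)$-form $\eta$ has eigenvalues $\lambda_i$ with respect to $\omega$, then $\Lambda\eta=\sum\lambda_i$ and $|\eta|^2=\sum\lambda_i^2$.

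We first recall the complex Hessian comparison (see \cite{LW}, \cite{CN}). We prove it in terms of Calabi's support functions \cite{C}, so that the cut locus needs no further attention.

\begin{lemma}\label{comp}
For any $p,q\in M$ there is a smooth function $\phi\ge r_p^2$, defined near $q$, such that
\begin{equation}\label{support}
\phi=|\partial\phi|^2=r_p^2\quad\text{and}\quad \ddb\phi\le\omega\qquad\text{at } q .
\end{equation}
Moreover, for any $\delta>0$ the function $\chi=\max(\delta^2-r_p^2,0)$ satisfies $\ddb\chi\ge-\omega$ in the sense of currents.
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $p$ to $q$. Extend each small $X\in T_qM$ to a parallel field along $\gamma$, and set
\[
\phi(\exp_qX)=\int_0^1|\sigma'(t)|^2\,dt,\qquad \sigma(t)=\exp_{\gamma(t)}(tX).
\]
As $\sigma$ joins $p$ to $\exp_qX$, we have $\phi\ge r_p^2$, with equality at $q$. By the first and second variation formulas, at $q$,
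\[
\nabla\phi=2\gamma'(1),\qquad \nabla^2\phi(X,X)=2|X|^2-2\int_0^1t^2R(X,\gamma',\gamma',X)\,dt .
\]
The curvature terms for $X$ and $JX$ add up to a bisectional curvature. Hence $\frac14\big(\nabla^2\phi(X,X)+\nabla^2\phi(JX,JX)\big)\le|X|^2$, which proves \eqref{support}.

Now write $\omega=\ddb\psi$ locally. At each point the continuous function $\psi-r_p^2$ is touched from below by a smooth function whose complex Hessian is nonnegative at that point. By the maximum principle on holomorphic discs, $\psi-r_p^2$ is plurisubharmonic. Therefore so is $\psi+\chi=\max(\psi-r_p^2+\delta^2,\psi)$.
\end{proof}

The following estimate is the main step.

\begin{proposition}\label{key}
Let $v\ge0$ be a smooth function and $\eta$ a smooth real $(1,1)$-form, both defined near $\oB_o(2R)$. Assume that
\[
d\eta=0,\qquad \Lambda\eta=0,\qquad \ddb v\le\eta .
\]
Then
\[
\sup_{B_o(R)}|\eta|\le\frac{C}{R^2}\fint_{B_o(2R)}v .
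\]
\end{proposition}

\begin{proof}
We may assume that $\eta\not\equiv0$ on $B_o(2R)$. Since $\Lambda\eta=0$, this forces $m\ge2$.

First, $|\eta|^2$ is subharmonic, by the classical computation of Bishop and Goldberg \cite{BG}. Indeed, take normal coordinates which diagonalize $\eta$ at a given point. Closedness gives $\nabla_k\eta_{i\bar j}=\nabla_i\eta_{k\bar j}$ and $g^{k\bar l}\nabla_{\bar l}\eta_{k\bar j}=\nabla_{\bar j}\Lambda\eta=0$. So for each $i$
\[
\sum_k\nabla_{\bar k}\nabla_k\eta_{i\bar i}=\sum_k[\nabla_{\bar k},\nabla_i]\eta_{k\bar i}=\sum_kR_{i\bar ik\bar k}(\lambda_i-\lambda_k),
\]
and therefore
\[
\Delta|\eta|^2=2\sum_{i,j,k}|\nabla_k\eta_{i\bar j}|^2+\sum_{i,k}R_{i\bar ik\bar k}(\lambda_i-\lambda_k)^2\ge0 .
\]

Next we select a ball by the usual weighted maximum argument. Let $N=2m+2$, and let $x$ maximize $(2R-r_o)^N|\eta|$ on $\oB_o(2R)$. Put
\[
\delta=\tfrac12\big(2R-r_o(x)\big)\in(0,R],\qquad B=\oB_x(\delta),\qquad K=2^N|\eta|(x).
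\]
On $B$ we have $2R-r_o\ge\delta$. Hence $B\subset B_o(2R)$, and $|\eta|\le K$ on $B$.

Consider the closed form
\[
\Theta=(\eta+K\omega)\wedge\omega^{m-2}.
\]
On $B$ it is a product of nonnegative $(1,1)$-forms, so wedging with it preserves inequalities between $(1,1)$-forms or currents there. From $\sum\lambda_i=0$ we get $\sum_{i\ne j}\lambda_i\lambda_j=-|\eta|^2$, and thus
\[
\omega\wedge\Theta=K\omega^m,\qquad \eta\wedge\Theta=-\frac{|\eta|^2}{m(m-1)}\,\omega^m .
\]
Let $\chi=\max(\delta^2-r_x^2,0)$, which is supported in $B$. We use $\ddb v\le\eta$, integrate by parts as in the Chern--Levine--Nirenberg inequality \cite{CLN}, and then use $v\ge0$ and Lemma \ref{comp}:
\begin{equation}\label{parts}
\begin{split}
\frac1{m(m-1)}\int_B\chi|\eta|^2&=-\int_B\chi\,\eta\wedge\Theta\le-\int_B\chi\,\ddb v\wedge\Theta\\
&=-\int_Bv\,\ddb\chi\wedge\Theta\le\int_Bv\,\omega\wedge\Theta=K\int_Bv .
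\end{split}
\end{equation}
Here $\ddb\chi$ is a current with measure coefficients, supported in the closed ball $B$. The middle equality is its definition, since $\ddb(v\Theta)=\ddb v\wedge\Theta$.

On $B_x(\delta/2)$ we have $\chi\ge\frac34\delta^2$. Also $V_o(2R)\le V_x(4R)\le(8R/\delta)^{2m}V_x(\delta/2)$ by \eqref{BG}. Hence \eqref{MV} and \eqref{parts} give
\[
|\eta|^2(x)\le C\fint_{B_x(\delta/2)}|\eta|^2\le\frac{CKR^{2m}}{\delta^{N}}\fint_{B_o(2R)}v .
\]
Since $K=2^N|\eta|(x)$, we can cancel one factor $|\eta|(x)$. By the choice of $x$,
\[
R^N\sup_{B_o(R)}|\eta|\le(2\delta)^N|\eta|(x)\le CR^{2m}\fint_{B_o(2R)}v .\qedhere
\]
\end{proof}

\section{The proof of Theorems \ref{gap} and \ref{main}}

Steps (1) and (3) are both applications of the scalar maximum principle.

\begin{lemma}\label{poisson}
Let $\Omega\subset B_o(3R)$ be a smooth domain, and let $v$ solve $\Delta v=-\cS$ in $\Omega$ with $v=0$ on $\partial\Omega$. Then $v\ge0$ and $\int_\Omega v\le CR^2\int_\Omega\cS$.
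\end{lemma}

\begin{proof}
The first claim holds because $\cS\ge0$. Let $\tau$ solve $\Delta\tau=-1$ in $\Omega$ with $\tau=0$ on $\partial\Omega$. Green's formula gives $\int_\Omega v=\int_\Omega\tau\cS$, so it suffices to show that $\tau\le CR^2$.

Since $M$ is complete and noncompact, there is a point $p$ with $r_o(p)=4R$. Then $R\le r_p\le7R$ on $\overline\Omega$. Let $h(t)=(8R)^{2m+2}t^{-m}$, and suppose that $\tau+h(r_p^2)$ attains its maximum over $\overline\Omega$ at an interior point $q$. Take $\phi$ from Lemma \ref{comp}. As $h'<0$, the function $\tau+h(\phi)$ also has a local maximum at $q$, and there
\[
0\ge\Delta\big(\tau+h(\phi)\big)\ge-1+mh'(\phi)+\phi h''(\phi)=-1+m\,(8R/r_p)^{2m+2}>0 .
\]
So the maximum is attained on $\partial\Omega$, and $\tau\le h(R^2)=8^{2m+2}R^2$.
\end{proof}

The next lemma is the three circle argument of \cite{L}, with an error term.

\begin{lemma}\label{circle}
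Let $v\ge0$ be smooth and superharmonic near $\oB_o(R)$, and put $a(t)=\min_{\oB_o(t)}v$. Assume that, for some $\epsilon>0$,
\begin{equation}\label{hyp}
\ddb v<\epsilon\,\omega\ \text{ on } B_o(R),\qquad a(R/2)\le\tfrac12\epsilon R^2 .
\end{equation}
Then $a(s)-a(2s)\le\epsilon R^2\log4$ for $0<s<R/2$.
\end{lemma}

\begin{proof}
Let $h(t)=\epsilon(R^2\log t-t)$. On $(0,R^2)$ it satisfies $h'>0$ and $h'+th''=-\epsilon$. Let $q$ be a minimum point of $F=v+h(r_o^2)$ on the compact set $\{s\le r_o\le R\}$. Since $v$ is superharmonic, the minimum of $F$ on the sphere $\{r_o=t\}$ equals $a(t)+h(t^2)$.

Suppose that $s<r_o(q)<R$. Take $\phi$ from Lemma \ref{comp} with $p=o$. As $h'>0$, the function $v+h(\phi)$ has a local minimum at $q$. Choose a $(1,0)$-vector $Z$ at $q$ with $g_{i\bar j}Z^i\overline{Z^j}=1$ and $|Z\phi|^2=|\partial\phi|^2=\phi$. Then at $q$
\[
0\le v_{Z\bar Z}+h'(\phi)\,\phi_{Z\bar Z}+h''(\phi)\,|Z\phi|^2<\epsilon+h'(\phi)+\phi h''(\phi)=0,
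\]
a contradiction. The case $r_o(q)=R$ is also impossible, because
\[
h(R^2)-h(R^2/4)=\epsilon R^2\big(\log4-\tfrac34\big)>\tfrac12\epsilon R^2\ge a(R/2)-a(R).
\]
Hence $r_o(q)=s$. It follows that $a(s)-a(2s)\le h(4s^2)-h(s^2)\le\epsilon R^2\log4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $s>0$ such that $\cS\not\equiv0$ on $B_o(s)$, and a smooth connected domain $D$ with $\oB_o(s)\subset D\subset B_o(2s)$. Let $w$ solve $\Delta w=-\cS$ in $D$ with $w=0$ on $\partial D$. By the strong maximum principle,
\[
c=\min_{\oB_o(s)}w>0 .
\]

Now let $R>2s$. Choose a smooth domain $\Omega$ with $\oB_o(2R)\subset\Omega\subset B_o(3R)$. Let $v$ be as in Lemma \ref{poisson}, and put $a(t)=\min_{\oB_o(t)}v$. The function $v-w$ is harmonic in $D$ and is at least $a(2s)$ on $\partial D$. So $v\ge w+a(2s)$ in $D$, and
\begin{equation}\label{lower}
a(s)-a(2s)\ge c .
\end{equation}

Recall that $k(r)=\fint_{B_o(r)}\cS$, and note that $k(3R)>0$. By \eqref{BG} and Lemma \ref{poisson},
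\[
a(R/2)\le\fint_{B_o(R/2)}v\le 4^{2m}\fint_{B_o(2R)}v\le CR^2k(3R).
\]
The form $\eta=\rho+\ddb v$ is closed, and $\Lambda\eta=\cS+\Delta v=0$. Moreover $\ddb v\le\eta$, because $\rho\ge0$. Proposition \ref{key} therefore gives
\[
\ddb v\le|\eta|\,\omega\le Ck(3R)\,\omega\qquad\text{on } B_o(R).
\]
Thus \eqref{hyp} holds with $\epsilon=C_1k(3R)$, where $C_1$ depends only on $m$. By Lemma \ref{circle} and \eqref{lower},
\[
R^2k(3R)\ge\frac{c}{C_1\log4}\qquad\text{for all } R>2s .
\]
Since $c$ does not depend on $R$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The Ricci form is closed and nonnegative, so it vanishes by \eqref{decay} and Theorem \ref{main}. In every unitary frame the nonnegative numbers $R_{i\bar ij\bar j}$ then have sum zero. In particular all holomorphic sectional curvatures vanish, and $M$ is flat.
\end{proof}

A positive lower bound for $t^2k(t)$ at large $t$ makes $\int_0^r t\,k(t)\,dt$ grow at least logarithmically. So Theorem \ref{main} also contains the integral form of the gap theorem, found in \cite[Section 4]{N} and \cite[Theorem 5.1]{NT2}.

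\begin{corollary}
Let $M$ be as in Theorem \ref{main}, and let $\rho\ge0$ be a smooth $d$-closed real $(1,1)$-form. If $\int_0^r t\big(\fint_{B_o(t)}\Lambda\rho\big)\,dt=o(\log r)$ for some $o\in M$, then $\rho\equiv0$.
\end{corollary}

\end{document}
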